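\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\vect}{\mathrm{Vec}}
\newcommand{\bimod}{\mathbb{B}\mathrm{md}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Shapiro's lemma for cyclic cohomology with coefficients.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of I.~Shapiro's theorem comparing the derived cyclic cohomologies of two monoidal categories linked by an admissible bimodule category. We show that the derived cyclic cohomology of an algebra is the underived cyclic cohomology of an explicit non-unital algebra, which may be formed over any base algebra. The theorem follows by applying this formula twice.
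\end{abstract}

\medskip

{\it 2020 Mathematics Subject Classification.} Monoidal categories (18M05), cyclic homology (19D55), Hopf algebras (16T05).

\section{Introduction}
Coefficients for Hopf-cyclic cohomology were introduced by Hajac, Khalkhali, Rangipour and Sommerh\"auser \cite{hkrs}. Hassanzadeh, Khalkhali and Shapiro \cite{hks} interpreted them as trace-like functors $\Fc$ on a monoidal category; related notions are Kaledin's trace functors \cite{kal} and the shadows of \cite{ps}. The cochains of an algebra $A$ are then simply $\Fc(A^{\ot n+1})$. In \cite{s} Shapiro replaced this ``old'' theory by a derived one, built from a projective $A$-bimodule that maps onto $A$. His main result \cite[Theorem 4.31]{s} is an isomorphism
$$HC^n_\Cc(A,\Nc^*\Fc)\simeq HC^n_\Dc(\Nc_*A,\Fc),$$
where $\Nc$ is given by a monoidal functor $F$, with an exact right adjoint, from $\Cc$ to the bimodules over an algebra $B$ in $\Dc$.

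The proof in \cite{s} transports the category of $A$-bimodules along $F$. It extends the coefficients to the $2$-category of algebras and bimodules, promotes $F$ to a $2$-functor, and lifts the right adjoint to bimodules. It then combines the resulting comparison with a second one, for algebras that live in a category of bimodules. We know of no other proof. The Chern character formalism of \cite[Section 2]{s2} suggests a conceptual explanation, but is offered there as motivation.

Our proof applies neither $F$ nor its adjoint to the category of $A$-bimodules. The old theory is preserved by every monoidal functor, for trivial reasons, so it is enough to express the derived theory in terms of the old one. If $Q$ is a projective object mapping onto the monoidal unit, then $A\ot Q$ is a non-unital algebra, and its old cohomology is the derived cohomology of $A$. This remains true when $A\ot Q$ is formed over a base algebra, see Proposition \ref{formula}. Taking the base to be first $1$ and then $B$ gives Theorem \ref{main}.

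Two ingredients of Proposition \ref{formula} are adapted from \cite{s}. The bimodule $A\ot Q\ot A$ is used in \cite[Lemma 4.17]{s} to prove admissibility over weak Hopf algebras. The rotation of an alternating word is used in \cite[Section 4.4]{s} for a pair of adjoint $1$-morphisms. Our observation is that the rotation needs no adjunction, so that it applies to this bimodule over any base. The case of a separable base in vector spaces is due to Kadison \cite{kad}. Tensoring an algebra with a projective one is also the device behind Voigt's equivariant periodic cyclic homology \cite{v}.

We take only definitions from \cite{s}. Section \ref{review} recalls them, and the proof occupies Sections \ref{formulasection} and \ref{mainsection}. For completeness, Section \ref{choice} of the Appendix checks that the derived theory is well defined.

Our conventions are those of \cite{s}. We work over a field $k$ of characteristic $0$, with $k$-linear abelian categories and $k$-linear functors. Tensor products are bilinear and right exact in each variable, monoidal functors are strong, and we omit the associativity and unit constraints. Algebras are associative, and unital unless we say otherwise. Formulas with elements are shorthand for composites of structure morphisms. As in \cite{s}, the category $\Cc$ has enough projectives; nothing of the kind is asked of $\Dc$. In Section \ref{noproj} we show that the theorem holds even without this standing assumption.

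\section{A review of the definitions}\label{review}
A \emph{symmetric $2$-contratrace}, or \emph{contratrace} for short, on a monoidal category $\Dc$ is a functor $\Fc:\Dc^{op}\to\vect$ with natural isomorphisms $\tau_{X,Y}:\Fc(X\ot Y)\to\Fc(Y\ot X)$ such that
\begin{equation}\label{axioms}
\tau_{X\ot Y,Z}=\tau_{Y,Z\ot X}\,\tau_{X,Y\ot Z},\qquad \tau_{1,X}=\tau_{X,1}=Id.
\end{equation}
In particular $\tau_{Y,X}\tau_{X,Y}=Id$. The composite of a contratrace with a monoidal functor is again a contratrace. We call $\Fc$ \emph{left exact} if it takes cokernels to kernels, and we then regard its value on a quotient of $X$ as a subspace of $\Fc(X)$.

\subsection{Coefficients for bimodules}
For an algebra $A$ in $\Dc$, the $A$-bimodules form a monoidal category $\bimod_\Dc A$ with product $\ot_A$ and unit $A$. Its kernels and cokernels are computed in $\Dc$. Let $\Fc$ be a left exact contratrace on $\Dc$. For an $A$-bimodule $S$ with left action $l$ and right action $r$, one sets
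\begin{equation}\label{FA}
\Fc_A(S)=\{\varphi\in\Fc(S)\mid \tau_{A,S}\Fc(l)\varphi=\Fc(r)\varphi\}.
\end{equation}
Thus $\Fc_1=\Fc$. The following standard fact is needed to define the derived theory; compare \cite[Section 4.3]{s} and \cite[Theorem 13.8]{ps}.

\begin{lemma}\label{rotate}
For an $(A,B)$-bimodule $X$ and a $(B,A)$-bimodule $Y$, the map $\tau_{X,Y}$ restricts to a natural isomorphism
$$\tau_{X,Y}:\Fc_A(X\ot_BY)\to\Fc_B(Y\ot_AX).$$
These isomorphisms satisfy \eqref{axioms} with respect to the relative tensor products, and $\Fc_A$ is a left exact contratrace on $\bimod_\Dc A$.
\end{lemma}

\begin{proof}
Take $S=X\ot Y$ in \eqref{FA} and apply $\tau_{X,Y\ot A}$ to the equation there. By \eqref{axioms} and naturality it becomes
$$\Fc(Id_Y\ot l)\,\tau_{X,Y}\varphi=\Fc(r\ot Id_X)\,\tau_{X,Y}\varphi,$$
which says that $\tau_{X,Y}\varphi\in\Fc(Y\ot_AX)$. Hence
$$\Fc_A(X\ot_BY)=\Fc(X\ot_BY)\cap\tau_{X,Y}^{-1}\Fc(Y\ot_AX).$$
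Exchanging the roles of $X$ and $Y$ gives the isomorphism. Naturality and the first identity of \eqref{axioms} are inherited by subspaces. The equation in \eqref{FA} says that the restriction of $\tau_{A,S}$ is the identity of $\Fc_A(S)$, and then so is that of its inverse $\tau_{S,A}$. Finally, $\Fc_A$ is the kernel of a map of left exact functors, and so is left exact.
\end{proof}

\subsection{The two theories}
The cyclic cohomology of a precocyclic vector space $(C^\bullet,\delta_i,\tau_n)$ is the cohomology of the invariants of $\lambda=(-1)^n\tau_n$ under the differential $\sum(-1)^i\delta_i$, see \cite{loday}. Both theories use the spaces $C^n=\Fc(X^{\ot n+1})$ for some object $X$, with
\begin{equation}\label{last}
\tau_n=\tau_{X,X^{\ot n}},\qquad \delta_{n+1}=\tau_{n+1}\delta_0:C^n\to C^{n+1}.
\end{equation}
They differ in the cofaces $\delta_0,\dots,\delta_n$. We number tensor factors from $0$.

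If $X=E$ is a possibly non-unital algebra, $\delta_i$ is induced by multiplying the factors $i$ and $i+1$. This is the object of \cite{hks} without its codegeneracies. We denote it by $C^\bullet_{old}(E,\Fc)$ and its cyclic cohomology by $HC^n_{old}(E,\Fc)$. For any monoidal functor $F$, the isomorphisms $F(E^{\ot n+1})\simeq F(E)^{\ot n+1}$ give
\begin{equation}\label{oldinv}
C^\bullet_{old}(E,\Fc\circ F)\simeq C^\bullet_{old}(F(E),\Fc),
\end{equation}
since they are what defines the product of $F(E)$ and the $\tau$ of $\Fc\circ F$.

If instead $X=P$ comes with a morphism $d:P\to1$, then $\delta_i$ is induced by applying $d$ to the factor $i$. By naturality of $\tau$ this describes $\delta_{n+1}$ as well. The precocyclic relations follow from the functoriality of $\ot$, the naturality of $\tau$, and \eqref{axioms}. We denote this object by $C^\bullet(d,\Fc)$. The pair $(P,d)$ is \emph{admissible} if $P$ is projective and the sequence
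\begin{equation}\label{adm}
P\ot P\xrightarrow{\ d\ot Id-Id\ot d\ }P\xrightarrow{\ d\ }1\to0
\end{equation}
is exact.

\begin{definition}[\cite{s}]\label{derived}
An algebra $A$ in $\Dc$ is admissible if $\bimod_\Dc A$ contains an admissible pair $(P,d)$. In that case, for a left exact contratrace $\Fc$ on $\Dc$, put
$$HC^n_\Dc(A,\Fc)=HC^n(C^\bullet(d,\Fc_A)).$$
\end{definition}

The choice of the pair does not matter, see Section \ref{choice}.

\section{A formula for the derived theory}\label{formulasection}
We first note that exactness in the middle of \eqref{adm} comes for free.

\begin{lemma}\label{epi}
If $d:P\to1$ is an epimorphism, then \eqref{adm} is exact.
\end{lemma}

\begin{proof}
The composite in \eqref{adm} is $d\ot d-d\ot d=0$. Let $\iota:K\to P$ be the kernel of $d$. Then
$$(d\ot Id-Id\ot d)\circ(Id_P\ot\iota)=\iota\circ(d\ot Id_K),$$
and $d\ot Id_K$ is an epimorphism onto $K$ because $\ot$ is right exact.
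\end{proof}

\begin{definition}
Given an algebra $A$ and a morphism $e:Q\to1$ in a monoidal category, let $A_Q$ be the non-unital algebra $A\ot Q$ with the product
$$(a\ot q)(a'\ot q')=a\,e(q)\,a'\ot q'.$$
\end{definition}

This product applies $e$ to the second factor of $A\ot Q\ot A\ot Q$ and then multiplies the two adjacent copies of $A$. Consequently $F(A_Q)\simeq F(A)_{F(Q)}$ for every monoidal functor $F$.

A morphism of algebras $B\to R$ in $\Dc$ makes $R$ an algebra in $\bimod_\Dc B$. So for a map of $B$-bimodules $e:Q\to B$ we can form $R_Q=R\ot_BQ$ in $\bimod_\Dc B$.

\begin{proposition}\label{formula}
Let $B\to R$ be a morphism of algebras in $\Dc$, and let $e:Q\to B$ be an epimorphism in $\bimod_\Dc B$ with $Q$ projective. Then $R$ is admissible in $\Dc$, and for every left exact contratrace $\Fc$ on $\Dc$ we have
$$HC^n_\Dc(R,\Fc)\simeq HC^n_{old}(R_Q,\Fc_B).$$
\end{proposition}

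\begin{proof}
Consider the epimorphism of $R$-bimodules
$$d:P=R\ot_BQ\ot_BR\to R,\qquad x\ot q\ot y\mapsto x\,e(q)\,y.$$
The bimodule $P$ is projective, since $\Hom_{\bimod_\Dc R}(P,-)\simeq\Hom_{\bimod_\Dc B}(Q,-)$ by extension of scalars. So $(P,d)$ is admissible by Lemma \ref{epi}.

Let $U$ be the $(R,B)$-bimodule $R\ot_BQ$, and let $V$ be the $(B,R)$-bimodule $R$. Writing relative tensor products as juxtaposition, we have
$$UV=P,\qquad VU=R_Q,$$
and the product $VUVU\to VU$ of $R_Q$ applies $d$ to the middle two letters. For an alternating word of even length in $U$ and $V$, let $\rho$ be the isomorphism of Lemma \ref{rotate} that moves the first letter to the end. We claim that
$$\rho:\Fc_B((VU)^{n+1})\to\Fc_R((UV)^{n+1})$$
is an isomorphism of precocyclic objects $C^\bullet_{old}(R_Q,\Fc_B)\to C^\bullet(d,\Fc_R)$.

On both sides $\tau_n=\rho^2$ by \eqref{axioms}, so $\rho$ commutes with $\tau_n$. For $0\leq i\leq n$, let $c_i:(UV)^{n+1}U\to(UV)^nU$ apply $d$ to the copy of $UV$ numbered $i$. Then $\delta_i$ is induced by $Id_V\ot_Rc_i$ on the left and by $c_i\ot_BId_V$ on the right, so $\rho$ commutes with $\delta_i$ by naturality. It then commutes with $\delta_{n+1}$ by \eqref{last}.
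\end{proof}

\section{Changing the monoidal category}\label{mainsection}
An \emph{admissible $(\Cc,\Dc)$-bimodule} $\Nc$, in the sense of \cite{s}, is up to equivalence the category of left modules over an algebra $B$ in $\Dc$, with $\Cc$ acting through a monoidal functor
$$F:\Cc\to\bimod_\Dc B$$
that has an exact right adjoint $G$. As a left adjoint, $F$ is right exact. Thus a left exact contratrace $\Fc$ on $\Dc$ yields the left exact contratrace
$$\Nc^*\Fc=\Fc_B\circ F$$
on $\Cc$. For an algebra $A$ in $\Cc$, the algebra $\Nc_*A$ in $\Dc$ is $F(A)$, with product $F(A)\ot F(A)\to F(A)\ot_BF(A)\to F(A)$ and unit $1\to B\simeq F(1)\to F(A)$. By the unit axioms of $A$, the map $B\to\Nc_*A$ is a morphism of algebras that induces the given $B$-bimodule structure. So the algebra it determines in $\bimod_\Dc B$ is $F(A)$ itself.

\begin{theorem}[{\cite[Theorem 4.31]{s}}]\label{main}
Let $\Nc$ be an admissible $(\Cc,\Dc)$-bimodule and $\Fc$ a left exact symmetric $2$-contratrace on $\Dc$. For every algebra $A$ in $\Cc$, both $A$ and $\Nc_*A$ are admissible, and
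$$HC^n_\Cc(A,\Nc^*\Fc)\simeq HC^n_\Dc(\Nc_*A,\Fc).$$
\end{theorem}

\begin{proof}
Choose an epimorphism $e:Q\to1$ in $\Cc$ with $Q$ projective. Then $F(e):F(Q)\to B$ is an epimorphism, and $F(Q)$ is a projective $B$-bimodule because $\Hom(F(Q),-)\simeq\Hom(Q,G(-))$ is exact. Proposition \ref{formula} therefore applies both to $1\to A$ in $\Cc$ and to $B\to\Nc_*A$ in $\Dc$. With \eqref{oldinv} as the middle step, we get
\begin{align*}
HC^n_\Cc(A,\Nc^*\Fc)&\simeq HC^n_{old}(A_Q,\Fc_B\circ F)\\
&\simeq HC^n_{old}(F(A)_{F(Q)},\Fc_B)\\
&\simeq HC^n_\Dc(\Nc_*A,\Fc).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The admissibility of $A$, a hypothesis in \cite{s}, has become part of the conclusion. The adjoint $G$ can also be dispensed with. The proof needs only that $F$ be right exact and that $F(Q)$ be projective for a single projective $Q$ mapping onto $1$.
\end{remark}

\begin{example}
Let $\Cc$ be the category of left modules over a Hopf algebra $H$, and take for $e$ the counit $\varepsilon:H\to k$. By Proposition \ref{formula}, the derived cyclic cohomology of an $H$-module algebra $A$ is the old cohomology of $A\ot H$, with the diagonal action and the product
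$$(a\ot h)(a'\ot h')=\varepsilon(h)\,aa'\ot h'.$$
For a group algebra $H=k\Gamma$, with $A=k$ and $\Fc=\Hom_\Gamma(-,k)$, the cochains are the homogeneous cochains of $\Gamma$. This accounts for the group cohomology found in \cite[Remark 4.23]{s}.
\end{example}

\section{Appendix}
The first subsection justifies Definition \ref{derived}. The second concerns a situation outside the standing assumptions of \cite{s}, and is not used above.

\subsection{Independence of the admissible pair}\label{choice}
In \cite[Section 3.1]{s} this question is treated with a homotopy of Hochschild complexes. We use its straight-line variant, familiar from Chern--Simons theory, which preserves the $\lambda$-invariant cochains.

\begin{lemma}
Let $(P,d)$ and $(P',d')$ be admissible pairs in a monoidal category with a contratrace $\Fc$. Then $C^\bullet(d,\Fc)$ and $C^\bullet(d',\Fc)$ have canonically isomorphic cyclic cohomology.
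\end{lemma}

\begin{proof}
By projectivity there is an $f:P\to P'$ with $d'f=d$, and similarly a morphism in the other direction. Such morphisms induce maps of precocyclic objects. It suffices to show that any two of them, $f,g:P\to P'$, agree on cyclic cohomology, for then both composites induce the identity.

On tensor powers of $P$ or $P'$, let $\partial$ be the alternating sum of the maps that apply $d$ or $d'$ to one factor. By \eqref{adm} and projectivity there is an $h:P\to P'\ot P'$ with $\partial h=g-f$. Consider the polynomials in $t$
$$f_t=f+t(g-f),\qquad h_i(t)=f_t^{\ot i}\ot h\ot f_t^{\ot n-i},\qquad H_t=\sum_{i=0}^n(-1)^ih_i(t),$$
with $H_t=0$ on $P^{\ot0}$. Since $d'f_t=d$, the terms of $\partial H_t$ in which $d'$ meets a factor $f_t$ cancel against $H_t\partial$. What remains is
$$\partial H_t+H_t\partial=\sum_{i=0}^nf_t^{\ot i}\ot(g-f)\ot f_t^{\ot n-i}=\frac{\mathrm d}{\mathrm dt}f_t^{\ot n+1}.$$
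Integrate formally, and set $\sigma_i=(-1)^i\Fc(\int_0^1h_i(t)\,\mathrm dt)$. Then $\sum_i\sigma_i$ is a homotopy between $\Fc(g^{\ot n+1})$ and $\Fc(f^{\ot n+1})$. Naturality of $\tau$ gives $\lambda\sigma_i=\sigma_{i-1}\lambda$ for $1\leq i\leq n$. So if $\lambda\varphi=\varphi$, then
$$\sum_{i=0}^n\sigma_i\varphi=(1+\lambda+\dots+\lambda^n)\sigma_n\varphi,$$
which is again $\lambda$-invariant.
\end{proof}

\subsection{Without enough projectives}\label{noproj}
If no projective object of $\Cc$ maps onto $1$, an individual algebra may still be admissible. In this case we push its admissible pair forward, as is done in \cite{s}, but we still have no need to lift $G$ to bimodules.

\begin{proposition}
Do not assume that $\Cc$ has enough projectives. If $A$ is admissible, then so is $\Nc_*A$, and the isomorphism of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Let $R=\Nc_*A$ and let $(P,d)$ be admissible in $\bimod_\Cc A$. Applying $F$ to the actions turns an $A$-bimodule $X$ into an $R$-bimodule $F(X)$, and $F(d):F(P)\to R$ is an epimorphism.

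Let $p:S\to F(P)$ be an epimorphism of $R$-bimodules. Pull the epimorphism $G(p)$ back along $P\to GF(P)$. This gives an epimorphism $\pi:Z\to P$ in $\Cc$ and, by adjunction, a $B$-bimodule map $j:F(Z)\to S$ with $pj=F(\pi)$. Extend these to bimodule maps
$$\tilde\pi:A\ot Z\ot A\to P,\qquad \tilde\jmath:F(A\ot Z\ot A)\simeq R\ot_BF(Z)\ot_BR\to S,$$
so that $p\tilde\jmath=F(\tilde\pi)$. As $P$ is projective, $\tilde\pi$ has a bimodule section $s$, and $\tilde\jmath F(s)$ splits $p$. Hence $F(P)$ is projective, and $(F(P),F(d))$ is admissible by Lemma \ref{epi}.

Next, $F(X\ot_AY)\simeq F(X)\ot_RF(Y)$, because $F$ is right exact and an $R$-balanced morphism is $B$-balanced. Likewise $(\Nc^*\Fc)_A(X)$ consists of the $\varphi\in\Fc(F(X))$ that satisfy the equation \eqref{FA} for both $B$ and $R$. The equation for $B$ follows from that for $R$ by restriction along $B\to R$, so this space is $\Fc_R(F(X))$. Therefore $C^n(d,(\Nc^*\Fc)_A)$ and $C^n(F(d),\Fc_R)$ are the same subspace of $\Fc(F(P)^{\ot n+1})$. On both, $\tau_n$ is the restriction of $\tau_{F(P),F(P)^{\ot n}}$, and $\delta_i$ is induced by $F(d)$ in the factor $i$. The two precocyclic objects thus coincide.
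\end{proof}

\begin{thebibliography}{HKRS}

\bibitem[HKRS]{hkrs} P. M. Hajac, M. Khalkhali, B. Rangipour, Y. Sommerh\"auser, \emph{Hopf-cyclic homology and cohomology with coefficients}, C. R. Math. Acad. Sci. Paris 338 (2004), no. 9, 667--672.

\bibitem[HKS]{hks} M. Hassanzadeh, M. Khalkhali, I. Shapiro, \emph{Monoidal categories, 2-traces, and cyclic cohomology}, Canad. Math. Bull. 62 (2019), no. 2; arXiv:1602.05441.

\bibitem[Kad]{kad} L. Kadison, \emph{A relative cyclic cohomology theory useful for computations}, C. R. Acad. Sci. Paris S\'er. I Math. 308 (1989), 569--573.

\bibitem[Kal]{kal} D. Kaledin, \emph{Cyclic homology with coefficients}, Algebra, arithmetic, and geometry, Vol. II, Progr. Math. 270, Birkh\"auser, 2009, 23--47.

\bibitem[L]{loday} J.-L. Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss. 301, Springer, 1998.

\bibitem[PS]{ps} K. Ponto, M. Shulman, \emph{The linearity of traces in monoidal categories and bicategories}, arXiv:1406.7854.

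\bibitem[S1]{s} I. Shapiro, \emph{Some invariance properties of cyclic cohomology with coefficients}, arXiv:1611.01425.

\bibitem[S2]{s2} I. Shapiro, \emph{Categorified Chern character and cyclic cohomology}, arXiv:1904.04230.

\bibitem[V]{v} C. Voigt, \emph{Equivariant periodic cyclic homology}, arXiv:math/0412021.

\end{thebibliography}
\end{document}
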